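\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

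\title[Soliton resolution for the Dirac equation]{Soliton resolution for the 1-D Dirac equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of all global solutions of the 1-D Dirac equation with a Soler-type nonlinearity concentrated at one point. For every polynomial nonlinearity, and more generally for sums of powers, each solution splits into a free Dirac wave, a solitary wave (possibly zero) with a fixed limiting frequency, and a remainder which tends to zero in $L^2+L^\infty$. The remainder tends to zero in $L^2$ unless a limiting parameter belongs to an explicit countable set. This set is empty for a family of cubic models. No smallness, symmetry or weighted decay of the data is assumed. We also prove asymptotic stability in $L^2$ for the solitary waves without internal or unstable modes. The main step is an estimate of the charge near the thresholds, based on a nonlinear Fermi golden rule which is proved rather than assumed.
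\end{abstract}

\maketitle

\section{Introduction.}

Nonlinear Dirac equations are models of self-interacting fermions and effective equations for waves in periodic media. They have solitary waves, with frequencies in the spectral gap of the free operator. The soliton resolution conjecture predicts that a solution of any size eventually separates into such waves and free radiation. For Dirac fields, results of this kind have been obtained for the massive Thirring model through its complete integrability \cite{Sa,HLQ}. For other models the asymptotics are known near certain solitary waves (see e.g. \cite{PS,CPS}) and for classes of solutions which decay or scatter (see \cite{HMM,CHN} for recent work). A basic obstacle is that the energy has no sign and controls no norm.

In this paper we study the conjecture for the equation
\begin{equation}\label{NLD}
i\frac{d}{dt}\Psi=D\Psi+A(q)q\,\delta_0,\qquad D:=-i\sigma_1\frac{d}{dx}+\sigma_3,
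\end{equation}
where the \emph{charge} $q=\frac12(\Psi(0^+)+\Psi(0^-))$ is the mean value of the spinor at the origin. This model was introduced by Cacciapuoti, Carlone, Noja and Posilicano \cite{CCNP}, who proved its global well-posedness and the conservation of mass and energy. We take the Soler-type coupling
\begin{equation}\label{A}
A(z)=-2f(\tau(z))\,\sigma_3,\qquad \tau(z):=|z_1|^2-|z_2|^2,
\end{equation}
with $f$ a real polynomial or a sum of powers. The choice $f(\tau)=\tau$ is the concentrated Gross--Neveu model. The solitary waves of \eqref{NLD}--\eqref{A} and the spectrum of their linearization were determined in \cite{BCCCNP}, as a step towards their asymptotic stability.

The closest results on large solutions belong to the theory of global attraction started by Komech and Komech \cite{KK07} for the Klein--Gordon field coupled to an oscillator. Attraction has been proved for the Dirac equation with mean field interaction \cite{KK10}. It has also been proved by Kopylova and Komech \cite{KoK} for a 1-D Dirac equation in which the source has the form $D^{-1}(\,\cdot\,\delta_0)$, so that the energy is coercive. These theorems give convergence, in local seminorms, to the \emph{set} of all solitary waves. They do not say that a frequency is selected, a question listed as open in the surveys \cite{KKs,CKK}, and they give no decomposition in a global norm.

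We prove the following (see Th.~\ref{t:main} for the precise statement).

\medskip
\emph{Every global solution of \eqref{NLD}--\eqref{A} has the form
\[
\Psi(t)=e^{-itD}\Psi_++\Phi(t)+r(t),
\]
where $\Phi(t)$ is either zero or asymptotically a solitary wave of one fixed frequency, and $r(t)\to0$ in $L^2+L^\infty$ as $t\to+\infty$. Moreover $r(t)\to0$ in $L^2$, unless a real parameter $\tau_+$, which labels the limit, belongs to an explicit countable set.}
\medskip

For $f(\tau)=a+\tau$ with $\frac1{10}\le a\le1$ the exceptional set is empty. Hence every solution of these cubic equations is asymptotic in $L^2$ to a solitary wave plus a free wave. To our knowledge this is the first resolution theorem for all solutions of a nonlinear Dirac equation which does not rely on integrability. We also prove asymptotic stability under arbitrary $L^2$-small perturbations (Th.~\ref{t:stab}). This applies to all the solitary waves of the cubic family just mentioned, and to the concentrated Gross--Neveu waves with $\om<4/5$.

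As in \cite{CCNP}, the analysis is carried out on the charge. Conservation of mass shows that the part of the charge with frequencies inside the continuous spectrum is square integrable in time. The Titchmarsh convolution theorem then identifies the limit trajectories. This part follows the strategy of \cite{KK07,KK10}; see also \cite{Co} for non-polynomial nonlinearities. The new difficulty lies at the thresholds $\pm1$. Mass of very small momentum can spread slowly without being free, as in the weakly localized states of \cite{Tao,So}, and it could be exchanged with the solitary wave for ever. We exclude this by showing that the charge is square integrable at the thresholds too, as long as the solution stays near a non-resonant solitary wave. When the wave has an internal mode, the argument needs radiation damping in the sense of \cite{Si,SW}. The Fermi golden rule required for this is usually a hypothesis. Here an algebraic identity shows that it always holds at some finite order.

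Section~\ref{s:lin} collects the facts on the linear problem. Section~\ref{s:nl} contains the resolution and stability theorems, and Section~\ref{s:ex} applies them to specific models. The threshold estimate is proved in Appendix~\ref{app}.

We use the following notation.
\begin{itemize}
\item Units are such that $\hbar=c=m=1$, and $\sigma_1,\sigma_3$ are the usual Pauli matrices. Inner products are antilinear in the first argument, $\|\cdot\|$ is the $L^2$-norm in space, and $\langle t\rangle=(1+t^2)^{1/2}$.
\item For functions of time, $\hat b(\om)=\int e^{i\om t}b(t)\,dt$ and $\spec b$ is the support of $\hat b$. We put $D_t=i\partial_t$, so that $M(D_t)$ multiplies $\hat b$ by $M$.
\item $C$ is a positive constant, not always the same. Except in Th.~\ref{t:stab}, it may depend on the solution under consideration.
\end{itemize}

\section{The Dirac equation on the half-line with a boundary source.}\label{s:lin}

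On $L^2(\R_+)\otimes\C^2$ consider the differential operator $\cD(u,v):=(u+v',-u'-v)$. For $\alpha\ge0$ let $H_\alpha$ be its self-adjoint realization with the boundary condition $v(0)=-\alpha u(0)$. For $\Im\om>0$ define
\begin{gather*}
k(\om):=\sqrt{1-\om^2}\quad(\Re k>0),\qquad \mu(\om):=\frac{k(\om)}{1+\om},\\
G_\alpha(\om):=\frac1{\alpha+\mu(\om)},\qquad \phi_\om(x):=(1,\mu(\om))\,e^{-k(\om)x},
\end{gather*}
and extend these functions to real $\om$ by continuity. Then $\cD\phi_\om=\om\phi_\om$. On $(-1,1)$ the function $\mu$ decreases from $+\infty$ to $0$, and $\|\phi_\om\|^2=(1+\mu^2)^2/(4\mu)$. Outside $[-1,1]$ it is not real.

The Weyl function of $H_\alpha$ is $G_\alpha$. By Weyl--Titchmarsh theory \cite{We}, the spectrum of $H_\alpha$ is $\Sigma:=\R\setminus(-1,1)$ and is absolutely continuous. There is a unitary map $\cF_\alpha$ onto $L^2(\Sigma,\rho_\alpha\,d\om)$, with $\rho_\alpha:=\pi^{-1}\Im G_\alpha$, which turns $H_\alpha$ into multiplication by $\om$ and evaluation of $u$ at $0$ into integration against $\rho_\alpha$. For $\alpha>0$ both $G_\alpha$ and $\rho_\alpha$ are bounded. We mostly use $\alpha=1$, and write $G$, $\rho$, $\cF$ in that case. One has
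\begin{equation}\label{rho}
\rho(\om)=\frac{\sqrt{\om^2-1}}{2\pi|\om|},\qquad \rho_0(\om)=\frac1\pi\sqrt{\frac{\om+1}{\om-1}},\qquad (\cF\phi_\om)(\om')=\frac{1+\mu(\om)}{\om'-\om}.
\end{equation}
The Bessel functions $J_0(t)$ and $J_1(t)/t$, restricted to $t>0$, have transforms $1/k$ and $k+i\om$. Hence
\begin{equation}\label{kernels}
G_0(D_t)b=ib+(J_0-iJ_1)*b,\qquad G(D_t)b=\frac{1+i}2\,b+K*b,
\end{equation}
where $K(t):=-\frac i2\int_t^\infty J_1(s)s^{-1}ds$ and all kernels are supported in $t\ge0$. The kernel $J_0-iJ_1$ is $O(\langle t\rangle^{-1/2})$, while $K$ and $K'$ are $O(\langle t\rangle^{-3/2})$.

The resolvents of $H_\alpha$ and $H_0$ differ by a rank one operator. So $\varphi(H_\alpha)-\varphi(H_0)$ is compact for $\varphi\in C_c(\R)$. Moreover, by the Kuroda--Birman theorem \cite[Th.~XI.9]{RS}, for every $V$ there is $V'$ such that
\begin{equation}\label{KB}
\|e^{-itH_\alpha}V-e^{-itH_0}V'\|\to0\qquad(t\to+\infty).
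\end{equation}

\begin{proposition}\label{p:lin}
Let $U=(u,v)\in C^1(\R_+,L^2)\cap C(\R_+,H^1)$ solve $i\partial_tU=\cD U$. Put $g(t)=u(0,t)$ and $b(t)=v(0,t)+\alpha u(0,t)$. Then, for $I=[t_1,t_2]\subset\R_+$,
\begin{gather}
\cF_\alpha\big(e^{it_2H_\alpha}U(t_2)-e^{it_1H_\alpha}U(t_1)\big)=i\,\widehat{\one_Ib},\label{duh}\\
g=\ell_{t_1}+G_\alpha(D_t)(\one_{[t_1,\infty)}b)\qquad\text{on }(t_1,\infty).\label{trace}
\end{gather}
The norm of $\ell_{t_1}$ is at most $C\|U(t_1)\|$, in $L^2$ if $\alpha>0$ and in $L^2+L^4$ if $\alpha=0$. Moreover, for every function $h$ of time,
\begin{equation}\label{dual}
\|\hat h\|_{L^2(\Sigma,\rho_0)}\le C(\|h\|_{L^2}+\|h\|_{L^{4/3}}).
\end{equation}
\end{proposition}

\begin{proof}
For $Y=(y_1,y_2)\in D(H_\alpha)$, an integration by parts gives
\[
i\frac d{dt}\langle Y,U\rangle=\langle H_\alpha Y,U\rangle-\overline{y_1(0)}\,b,
\]
which is the differential form of \eqref{duh}. To prove \eqref{trace} take $t_1=0$. By causality we may cut off $b$ after a finite time. The Laplace transform of $U(t)-e^{-itH_\alpha}U(0)$ solves $\cD Y=\om Y$ with $y_2(0)+\alpha y_1(0)=\hat b(\om)$, so it equals $G_\alpha(\om)\hat b(\om)\phi_\om$. This gives \eqref{trace} with
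\[
\ell_0(t)=\int_\Sigma e^{-i\om t}(\cF_\alpha U(0))(\om)\rho_\alpha(\om)\,d\om.
\]
For $\alpha>0$ the bound on $\ell_0$ is Plancherel's theorem. For $\alpha=0$, the only singularity of $\rho_0^{1/2}$ is of order $|\om-1|^{-1/4}$, and $|D_t-1|^{-1/4}$ maps $L^2$ to $L^4$. Estimate \eqref{dual} is the dual statement.
\end{proof}

\section{The long-time behavior of the nonlinear flow.}\label{s:nl}

\subsection{The model and its solitary waves.}

\begin{assumption}\label{a:f}
The function $f:\R\to\R$ is continuous. On each of the half-lines $\pm\tau>0$ it is a nonconstant finite linear combination of powers $|\tau|^p$, with real exponents $p=0$ or $p\ge1$.
\end{assumption}

This assumption is in force from now on. It covers all nonconstant real polynomials, and it makes $f$ locally Lipschitz. For $z\in\C^2$ we put
\[
F(z):=f(\tau(z))z,\qquad B(z):=z+F(z).
\]
By a \emph{solution} we mean a map $\Psi\in C^1(\R_+,L^2(\R)\otimes\C^2)$ which solves \eqref{NLD}--\eqref{A} and takes values in the domain
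\[
\{\Psi\in H^1(\R\setminus\{0\})\otimes\C^2:\ i\sigma_1(\Psi(0^+)-\Psi(0^-))=A(q)q\}.
\]
It is shown in \cite[Sections 3 and 4]{CCNP} that, if
\begin{equation}\label{W}
f\in C^1(\R),\qquad 1+f^2+2\tau ff'>0\quad\text{on }\R,
\end{equation}
then $z\mapsto z-iF(z)$ is a $C^1$-diffeomorphism of $\C^2$ and every datum in the domain generates a unique solution. We use \eqref{W} only in Th.~\ref{t:stab}.

Denote by the superscripts $e$ and $o$ the even and odd parts of a function. To $\Psi=(\psi_1,\psi_2)$ we associate the pair $U=(U_1,U_2)$ of spinors on $\R_+$ given by
\[
U_1=(u_1,v_1):=(\psi_1^e,-i\psi_2^o),\qquad U_2=(u_2,v_2):=\big(\overline{\psi_2^e},-i\overline{\psi_1^o}\big).
\]
This is a real-linear bijection with $\|\Psi\|^2=2\|U\|^2$. It carries $e^{-itD}$ to $e^{-itH_0}$ and $D^2$ to $H_0^2$; the operators of Section~\ref{s:lin} act on each $U_j$ separately. Equation \eqref{NLD} becomes
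\begin{equation}\label{half}
i\partial_tU_j=\cD U_j,\qquad v_j(0,t)=f(\tau(g(t)))\,u_j(0,t),\qquad j=1,2,
\end{equation}
where $g:=(u_1(0,\cdot),u_2(0,\cdot))=(q_1,\bar q_2)$. The two boundary conditions have the same real coefficient. Hence \emph{the Gram matrix $(\langle U_j,U_l\rangle)$ is conserved}.

Set
\[
\Omega(\tau):=\frac{1-f(\tau)^2}{1+f(\tau)^2}.
\]
When $f(\tau)>0$, this is the frequency $\om\in(-1,1)$ such that $\mu(\om)=f(\tau)$. So if $f(\tau(z))>0$ and $\om=\Omega(\tau(z))$, then $U=e^{-i\om t}z\phi_\om$ solves \eqref{half}. The spinor on the line corresponding to $z\phi_\om$ is
\[
\Phi_{\om,z}(x):=e^{-k(\om)|x|}\begin{pmatrix}z_1-i\mu(\om)\bar z_2\sgn x\\ \bar z_2+i\mu(\om)z_1\sgn x\end{pmatrix}.
\]
The solutions $\Phi_{\om,e^{-i\om t}z}$ are the \emph{solitary waves}. When $z_1z_2\ne0$ they include the bi-frequency waves of \cite{BCCCNP}, which come from the $SU(1,1)$ symmetry of the model.

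Suppose that $f(\tau)>0$ and that $f$ is smooth near $\tau=\tau(z)$. Write $\om=\Omega(\tau)$, $\mu=\mu(\om)$, $k=k(\om)$, and
\begin{gather*}
\kappa:=\frac{\tau f'(\tau)}{f(\tau)},\qquad E:=1+\kappa(1-\om),\\
d(\xi):=E-\frac{2\kappa\om k}{k(\xi+\om)+k(\xi-\om)}\qquad(\Im\xi\ge0),
\end{gather*}
with $d\equiv E$ if $\om=0$. The linearization of the charge equation $g=G(D_t)B(g)$ at $e^{-i\om t}z$ is
\begin{equation}\label{L}
\begin{gathered}
L_zw:=w-G(\om+D_t)B'(z)w,\\
B'(z)w=(1+\mu)w+2f'(\tau)\Re\langle z,\sigma_3w\rangle\, z.
\end{gathered}
\end{equation}
On the pair $(w,\bar w)$ it acts as a Fourier multiplier with a $4\times4$ symbol $L_z(\xi)$. The next computation is a version, at the level of the charge, of the spectral analysis in \cite{BCCCNP}.

\begin{lemma}\label{l:det}
Put $G_+=G(\om+\xi)$, $G_-=\overline{G(\om-\bar\xi)}$ and $A_\pm=1-(1+\mu)G_\pm$. Then
\[
\det L_z(\xi)=A_+^2A_-^2\,d(\xi).
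\]
In $\Im\xi\ge0$ the functions $A_\pm$ vanish only at $\xi=0$, and simply. If $d(0)\ne0$, then $d$ has either no real zero or exactly two, $\pm\lambda$, with $0<\lambda\le1-|\om|$. They are simple if $\lambda<1-|\om|$. Moreover, if $d(0)\ne0$, every zero $\xi$ of $d$ in $\Im\xi\ge0$ satisfies
\begin{equation}\label{zero}
\xi^2E^2(E^2+\kappa^2k^2)=\kappa^2k^4(E^2-\kappa^2\om^2).
\end{equation}
\end{lemma}

\begin{proof}
The statement on $A_\pm$ follows from the properties of $\mu(\cdot)$. The symbol is a rank one perturbation of $\operatorname{diag}(A_+,A_+,A_-,A_-)$, so
\[
\det L_z=A_+^2A_-^2\Big(1-\kappa\mu\Big(\frac{G_+}{A_+}+\frac{G_-}{A_-}\Big)\Big).
\]
Let $k_\pm=k(\xi\pm\om)$ and $s=k_++k_-$. From $\mu(\om)^2=2/(1+\om)-1$ one gets
\[
\mu\,\frac{G_\pm}{A_\pm}=\mp\frac{k\,(k_\pm+k\pm\mu\xi)}{2\xi}.
\]
Since $k_-^2-k_+^2=4\om\xi$ and $k\mu=1-\om$, the formula for the determinant follows.

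If $\kappa\om=0$, then $d$ is constant. Otherwise a zero of $d$ requires $E\ne0$ and $s=2\kappa\om k/E\in\R$. For real $|\xi|>1-|\om|$ the number $s$ is not real. On $|\xi|\le1-|\om|$ it is positive, even and strictly concave. This gives the description of the real zeros. At any zero, $k_--k_+=2\xi E/(\kappa k)$. Inserting this in $s^2+(k_--k_+)^2=4(k^2-\xi^2)$ gives \eqref{zero}.
\end{proof}

When it exists, $\lambda$ is the frequency of the \emph{internal mode}. We also record that $Q(\tau):=\tau\|\phi_{\Omega(\tau)}\|^2$ satisfies
\begin{equation}\label{Q}
Q'(\tau)=\|\phi_\om\|^2\big(1+\kappa(1-2\om)\big)=\|\phi_\om\|^2\,d(0).
\end{equation}

\begin{definition}\label{d:reg}
A number $\tau$ with $f(\tau)>0$ is \emph{regular} if $f$ is smooth near $\tau$ and
\[
d(0)\ne0,\qquad d\Big(\frac{1\pm\om}n\Big)\ne0\quad\text{for all integers }n\ge1.
\]
If $f(0)\le0$, the number $0$ is \emph{regular} when either $f(0)<0$, or $f(\tau)=O(|\tau|^p)$ at the origin for some $p>1$. The remaining points of $\{f>0\}\cup\{0\}$ are \emph{exceptional}.
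\end{definition}

Thus a point $\tau\ne0$ is exceptional in two cases only: $Q'(\tau)=0$, or a harmonic $\om+n\lambda$, $n\in\mathbb Z$, of the internal mode falls exactly on a threshold.

\begin{lemma}\label{l:count}
The set of exceptional points is at most countable.
\end{lemma}

\begin{proof}
By \eqref{zero}, an exceptional $\tau\ne0$ solves either $1+\kappa(1-2\om)=0$ or, for some $n\ge1$,
\begin{equation}\label{res}
E^2(E^2+\kappa^2k^2)=n^2\kappa^2(1\mp\om)^2(E^2-\kappa^2\om^2),\qquad k^2=1-\om^2.
\end{equation}
After clearing denominators, these equations are real analytic on each half-line. It suffices to show that none of them holds identically. As $|\tau|\to\infty$ one has $\om\to-1$ and $\kappa\to p$, where $p\ge1$ is the largest exponent in $f$. The three equations become
\[
1+3p=0,\qquad 1=4n^2s^2(1-s^2),\qquad (1+2p)^4=0,
\]
where $s=p/(1+2p)\in[\frac13,\frac12)$. All three are false, because $\frac{32}{81}\le4s^2(1-s^2)<\frac34$.
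\end{proof}

\subsection{The charge for large times.}
Fix a solution. Put $b:=B(g)$, which is the source of Prop.~\ref{p:lin} for $\alpha=1$, and extend $g$ and $b$ by zero to $t<0$. By \eqref{duh} and conservation of mass,
\begin{equation}\label{rad}
\int_\Sigma|\widehat{\one_Ib}|^2\rho\,d\om\le4\|U(0)\|^2\qquad\text{for every bounded interval }I.
\end{equation}
Choose $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and set
\[
b_\circ:=\chi(D_t)b,\qquad g_\circ:=G(D_t)b_\circ,\qquad \nu:=b_\circ-B(g_\circ).
\]

\begin{lemma}\label{l:split}
The $L^2$-norms of $b$ on intervals of length one are bounded. The restriction of $\hat b$ to $|\om|>1$ belongs to $L^2(\Sigma,\rho)$. The functions $b_\circ$ and $g_\circ$ are bounded together with all their derivatives, and $b-b_\circ$, $g-g_\circ$ and $\nu$ belong to $L^2(\R)$.
\end{lemma}

\begin{proof}
If $|I|=1$, then $\int_{-2}^2|\widehat{\one_Ib}|^2\le4\|b\|^2_{L^2(I)}$. So Plancherel's theorem and \eqref{rad} give $(2\pi-4)\|b\|^2_{L^2(I)}\le C$. This also bounds $b_\circ$, $g_\circ$ and their derivatives. Letting $I$ increase to $\R_+$ in \eqref{rad} proves the statement on $\hat b$, and hence $b-b_\circ\in L^2$. By \eqref{trace}, $g-g_\circ=\ell_0+G(D_t)(b-b_\circ)\in L^2$. Finally,
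\[
|\nu|\le|b-b_\circ|+C|g-g_\circ|.
\]
Where $|g-g_\circ|\le1$ this holds because $B$ is locally Lipschitz, and elsewhere because $\nu$ is bounded.
\end{proof}

Define $U_+$ by $\cF U_+=\cF U(0)+i\hat b$. Let $P_\eta$ be the spectral projection of $H_1$ on $\{1\le|\om|\le1+\eta\}$.

\begin{lemma}\label{l:limit}
Every sequence $t_n\to+\infty$ has a subsequence along which
\[
g_\circ(t_n+t)\to ze^{-i\om t},\qquad b_\circ(t_n+t)\to B(z)e^{-i\om t},
\]
locally uniformly with all derivatives. Here either $z=0$, or $f(\tau(z))>0$ and $\om=\Omega(\tau(z))$. Along the same subsequence, for every $\eta>0$,
\begin{equation}\label{away}
\big\|(1-P_\eta)\big(U(t_n)-e^{-it_nH_1}U_+-z\phi_\om\big)\big\|\to0.
\end{equation}
In particular
\begin{equation}\label{Lambda}
\Lambda(t):=\dot g_\circ(t)+i\Omega(\tau(g_\circ(t)))g_\circ(t)\to0\qquad(t\to+\infty).
\end{equation}
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume that $b_\circ(t_n+\cdot)\to b_\infty$. Then $g_\circ(t_n+\cdot)\to g_\infty=G(D_t)b_\infty$. A uniformly continuous function in $L^2$ tends to zero. We apply this to $\nu$, and to $\varphi(D_t)b_\circ$ with $\varphi\in C_c^\infty(\{|\om|>1\})$, and obtain
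\[
b_\infty=(1+a)g_\infty,\qquad a:=f(\tau(g_\infty)),\qquad \spec b_\infty\subset[-1,1].
\]
Also, by Fatou's lemma, $b_\infty$ satisfies \eqref{rad}.

Suppose that a component $g_{\infty,j}$ is not identically zero. We claim that $a$ is constant. The functions $b_\infty$, $g_\infty$ and $T:=\tau(g_\infty)$ are bounded and have compact spectrum. So they extend to entire functions of $t$, bounded by $Ce^{2|\Im t|}$. The function $a$ extends to the meromorphic function $b_{\infty,j}/g_{\infty,j}-1$. If $T\equiv0$ there is nothing to prove. Otherwise $a=\sum c_l(\pm T)^{p_l}$ on some real interval. Continue this identity along paths which avoid the zeros of $T$ and the poles of $a$. This gives
\[
|a|\le\sum|c_l||T|^{p_l}\le Ce^{C|\Im t|}
\]
outside a discrete set. Hence $a$ is entire and has compact spectrum. The Titchmarsh convolution theorem \cite[Th.~4.3.3]{Ho} states that convex hulls of compact supports add under convolution. Therefore
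\[
\max\spec b_{\infty,j}=\max\spec(1+a)+\max\spec g_{\infty,j}.
\]
Now $G$ is a constant plus the transform of an integrable kernel, and it does not vanish on $(-1,1]$. By Wiener's lemma, $b_{\infty,j}$ and $g_{\infty,j}$ have the same spectrum in $(-1,1]$. This common part is not empty, since otherwise $b_{\infty,j}$ would be a multiple of $e^{it}$ and $g_{\infty,j}=G(-1)b_{\infty,j}=0$. Thus $\max\spec(1+a)=0$. Since $a$ is real and bounded, it is constant, as claimed.

It follows that $(1-(1+a)G(D_t))b_\infty=0$, so $\spec b_\infty$ is contained in $\{\om:\mu(\om)=a\}$. Hence $a\ge0$ and $g_\infty=ze^{-i\om t}$ with $\mu(\om)=a$. If $a=0$, then $\om=1$ and $b_\infty=ze^{-it}$. For this function the integral in \eqref{rad} grows like $|I|^{1/2}$, which is impossible. So $a>0$. This proves the first statement and \eqref{Lambda}.

By \eqref{duh}, on $|\om'|>1$ the function $\cF(U(t)-e^{-itH_1}U_+)$ is $-i$ times the transform of $\one_{\R_+}b(t+\cdot)$. Write $b=b'+b''$, where $b'=\chi_\eta(D_t)b$ and $\chi_\eta$ is a smooth cutoff equal to $1$ near $[-1,1]$ and supported in $|\om'|\le1+\eta/2$. Then $b''\in L^2$, so its contribution tends to zero in $L^2(\Sigma,\rho)$. For $|\om'|\ge1+\eta$, the contribution of $b'$ is
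\[
\big((\om'-D_t)^{-1}b'\big)(t).
\]
This is bounded by $C/|\om'|$, and along $t_n$ it converges to $B(z)/(\om'-\om)$. The limit is $\cF(z\phi_\om)$ by \eqref{rho}. Dominated convergence gives \eqref{away}.
\end{proof}

Formula \eqref{away} says nothing about the thresholds. They are controlled by the next two results. The first is the central estimate of the paper, and it is proved in Appendix~\ref{app}.

\begin{proposition}\label{p:thr}
Let $\tau_*$ be regular, with $f(\tau_*)>0$. There are $\delta,T,C>0$ with the following property. If $t_2\ge t_1\ge T$ and $|\tau(g_\circ(t))-\tau_*|\le\delta$ for all $t\in[t_1,t_2]$, then
\begin{equation}\label{thr}
\big\|P_\eta\big(e^{it_2H_1}U(t_2)-e^{it_1H_1}U(t_1)\big)\big\|\le C\eta^{1/4}\qquad\text{for all }\eta\in(0,1).
\end{equation}
\end{proposition}

\begin{lemma}\label{l:zero}
Suppose that $f(0)\le0$, that $0$ is regular, and that $g_\circ(t)\to0$. Then $e^{itH_0}U(t)$ converges in $L^2$ as $t\to+\infty$.
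\end{lemma}

\begin{proof}
Note that $b_\circ=B(g_\circ)+\nu\to0$ as well. Fix $\sigma\in(0,1)$ and let $S=\{t\ge T:|g(t)|>\sigma\}$. For large $T$, on $S$ we have
\[
\sigma\le2|g-g_\circ|,\qquad |g|+|F(g)|\le C(|g-g_\circ|+|b-b_\circ|).
\]
So we can choose $T=T(\sigma)$ such that $\one_Sg$ and $\one_SF(g)$ have norm at most $1$ in $L^1\cap L^2$. The constants below do not depend on $\sigma$ or on $T'>T$.

If $f(0)<0$, apply Prop.~\ref{p:lin} with $\alpha=-f(0)$. Outside $S$ the source $F(g)+\alpha g$ is bounded by $C\sigma^2|g|$. So \eqref{trace} gives
\[
\|g\|_{L^2(T,T')}\le C+C\sigma^2\|g\|_{L^2(T,T')}.
\]
Taking $\sigma$ small, we see that the source is in $L^2(T,\infty)$. The conclusion follows from \eqref{duh} and \eqref{KB}.

If $f(0)=0$, take $\alpha=0$. Outside $S$ the source satisfies $|F(g)|\le C|g|^{2p+1}$, with $p>1$. Let $y(T')$ be the norm of $\min(|g|,1)$ in $L^4(T,T')$. Convolution with $J_0-iJ_1$ maps $L^{4/3}$ to $L^4$, and $\|\min(|h|,1)\|_{L^4}\le\|h\|_{L^2}^{1/2}$ for every $h$. Hence \eqref{trace} and \eqref{kernels} give
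\[
y\le C+C\sigma^{2p}y+C\sigma^{2p-2}y^3.
\]
Since $y$ is continuous and $y(T)=0$, it stays bounded if $\sigma$ is small. Therefore $F(g)\in L^{4/3}\cap L^2(T,\infty)$, and we conclude by \eqref{duh} and \eqref{dual}.
\end{proof}

For the Schr\"odinger equation with a point nonlinearity, the analogous scattering criterion in terms of the $L^4$-norm of the charge is used in \cite{HKV}.

\subsection{Soliton resolution.}

\begin{theorem}\label{t:main}
Let $f$ satisfy Assumption~\ref{a:f}, and let $\Psi$ be any solution of \eqref{NLD}--\eqref{A}. There are $\Psi_+\in L^2(\R)\otimes\C^2$ and $\tau_+\in\R$ such that
\[
\Psi(t)=e^{-itD}\Psi_++\Phi(t)+r(t),
\]
where one of the following alternatives holds as $t\to+\infty$.
\begin{enumerate}[\rm(a)]
\item $f(\tau_+)>0$ and $\Phi(t)=\Phi_{\om_+,z(t)}$, with $\om_+=\Omega(\tau_+)$. The curve $z(t)$ is smooth and bounded, $\tau(z(t))\to\tau_+$, and $\dot z+i\om_+z\to0$.
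\item $\tau_+=0$, $f(0)\le0$ and $\Phi\equiv0$.
\end{enumerate}
The remainder has the following properties.
\begin{enumerate}[\rm(i)]
\item For every $\eta>0$, the spatial Fourier transform of $r(t)$ tends to zero in $L^2(\{|\xi|>\eta\})$. In particular $r(t)\to0$ in $L^2+L^\infty$, and $\Psi(t)-\Phi(t)\to0$ in $L^2_{\rm loc}$.
\item If $\tau_+$ is not in the countable exceptional set of Def.~\ref{d:reg}, then $\|r(t)\|\to0$. In case {\rm(a)} there are then $z_+\in\C^2$ and a real function $\vartheta$, with $\tau(z_+)=\tau_+$ and $\dot\vartheta\to\om_+$, such that
\begin{equation}\label{SR}
\big\|\Psi(t)-e^{-itD}\Psi_+-\Phi_{\om_+,e^{-i\vartheta(t)}z_+}\big\|\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Selection of the frequency.} We show that $\tau(g_\circ(t))$ converges. If it does not, its limit points fill an interval. By Lemma~\ref{l:limit}, $f>0$ at the nonzero points of this interval. By Lemma~\ref{l:count}, it has a regular interior point $\tau_*\ne0$. Take $\delta$ as in Prop.~\ref{p:thr}. By \eqref{Q}, we can choose interior points $\tau_1<\tau_2$ within $\delta$ of $\tau_*$ such that $Q(\tau_1)\ne Q(\tau_2)$. There are intervals $[t_{1,n},t_{2,n}]$, escaping to infinity, on which $\tau(g_\circ)\in[\tau_1,\tau_2]$ and such that $\tau(g_\circ(t_{j,n}))=\tau_j$.

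The form $\cQ(U):=\|U_1\|^2-\|U_2\|^2$ is conserved, and it equals $\cQ(P_\eta U)+\cQ((1-P_\eta)U)$. By \eqref{thr}, the values of the first term at $t_{1,n}$ and $t_{2,n}$ differ by at most $C\eta^{1/4}$. So the same is true of the second term. Since $e^{-itH_1}U_+$ tends weakly to zero, \eqref{away} gives
\[
\cQ\big((1-P_\eta)U(t_{j,n})\big)\to\cQ\big((1-P_\eta)U_+\big)+\tau_j\|(1-P_\eta)\phi_{\Omega(\tau_j)}\|^2.
\]
Letting $\eta\to0$ we obtain $Q(\tau_1)=Q(\tau_2)$, a contradiction. We denote the limit of $\tau(g_\circ(t))$ by $\tau_+$.

\emph{The decomposition.} If $f(\tau_+)>0$, put $z(t)=g_\circ(t)$. Then (a) holds by \eqref{Lambda}. Otherwise all the limits in Lemma~\ref{l:limit} have $z=0$. In that case $g_\circ\to0$ and $\tau_+=0$, which is alternative (b). Let
\[
R(t):=U(t)-e^{-itH_1}U_+-z(t)\phi_{\om_+},
\]
the last term being absent in case (b). This function is bounded in $L^2$, and by \eqref{away} we have $(1-P_\eta)R(t)\to0$ for every $\eta>0$. In particular $R(t)$ tends weakly to zero. If $\varphi\in C_c(\R)$ equals $1$ near $\pm1$, the compactness of $\varphi(H_1)-\varphi(H_0)$ gives $(1-\varphi(H_0))R(t)\to0$.

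Use \eqref{KB} to replace $e^{-itH_1}U_+$ by a free wave. Back on the line, this defines $\Psi_+$ and $r$. Since $D^2$ has symbol $1+\xi^2$, the first statement of (i) follows. The part of $r$ with $|\xi|\le\eta$ is bounded pointwise by $C\eta^{1/2}$, and free waves decay in $L^2_{\rm loc}$. This gives the other two statements.

\emph{Regular limits.} In case (b), Lemma~\ref{l:zero} shows that $e^{itD}r(t)$ converges in $L^2$, and by (i) the limit is zero. In case (a), apply Prop.~\ref{p:thr} with $\tau_*=\tau_+$ and a large fixed $t_1$. We get
\[
\sup_{t\ge t_1}\|P_\eta U(t)\|\le\|P_\eta U(t_1)\|+C\eta^{1/4}.
\]
Hence $\sup_{t\ge t_1}\|P_\eta R(t)\|\to0$ as $\eta\to0$, and so $\|R(t)\|\to0$. Conservation of the Gram matrix now shows that the matrix $z(t)z(t)^*$ converges, say to $z_+z_+^*$. If some component $z_{+,j}$ is not zero, take $\vartheta=-\arg(z_j/z_{+,j})$ for large $t$. If $z_+=0$, take $\vartheta=\om_+t$. This proves \eqref{SR}.
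\end{proof}

\begin{remark}
When $\tau_+$ is exceptional, the theorem still gives the limiting frequency, the free wave and (i). We do not know whether $\|r(t)\|\to0$ in that case. Nor do we know whether $z(t)$ then converges up to a phase, rather than only to the level set $\{\tau(z)=\tau_+\}$.
\end{remark}

\subsection{Asymptotic stability.}
Under \eqref{W} one has $E=(1+f^2+2\tau ff')/(1+f^2)>0$. A direct computation gives
\begin{equation}\label{Theta}
d(1-|\om|)=1-\kappa\,\Theta(\om),\qquad \Theta(\om):=\om-1+\sgn(\om)\sqrt{|\om|(1+|\om|)}.
\end{equation}
On $[0,1-|\om|]$ we have $d\ge E$ if $\kappa\om\le0$, while $d$ is decreasing if $\kappa\om>0$. So the open condition $\kappa\Theta(\om)<1$ makes $d$ positive on this interval. It therefore implies that $\tau$ is regular and that there is no internal mode.

\begin{theorem}\label{t:stab}
Assume \eqref{W}. Let $z_*\ne0$ and $\tau_*=\tau(z_*)$. Suppose that $f$ is positive and smooth near $\tau_*$, and that $\kappa\Theta(\om_*)<1$, where $\om_*=\Omega(\tau_*)$. There is $C$ such that, if $\sigma:=\|\Psi(0)-\Phi_{\om_*,z_*}\|$ is small enough, then
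\[
\sup_{t\ge0}\ \inf_{\vartheta\in\R}\|\Psi(t)-\Phi_{\om_*,e^{i\vartheta}z_*}\|\le C\sigma,
\]
and \eqref{SR} holds with $|z_+-z_*|\le C\sigma$.
\end{theorem}

\begin{proof}
In this proof we extend $b$ to $t<0$ by $B(z_*)e^{-i\om_*t}$. Applying \eqref{trace} to the difference between $U$ and the solitary wave, we get $g=G(D_t)b+\ell$ on $\R_+$, with $\|\ell\|_{L^2}\le C\sigma$. By \eqref{kernels}, this reads
\[
g-iF(g)=(1+i)(K*b+\ell).
\]
Define a curve $z(t)$ by $z-iF(z)=(1+i)K*b$. It is $C^1$ for $t\ge0$, and it equals $z_*e^{-i\om_*t}$ for $t\le0$. Put $\tilde\nu=b-B(z)$ and $\tilde\Lambda=\dot z+i\Omega z$, where $\Omega=\Omega(\tau(z))$. Both vanish for $t<0$, and
\begin{equation}\label{zeq}
z-G(D_t)B(z)=K*\tilde\nu.
\end{equation}
As long as $z$ stays in a bounded set, $|g-z|+|\tilde\nu|\le C|\ell|$. Where $|\ell|\le1$ this follows from \eqref{W}. Elsewhere it follows from $|g|\le|g-iF(g)|$ and $|b|\le\sqrt2\,|g-iF(g)|$.

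Fix a small $\delta>0$. Suppose that on $[0,T]$ the curve $z$ stays within $\delta$ of the circle $\{e^{i\vartheta}z_*\}$, and that $\|\tilde\Lambda\|_{L^2(0,T)}\le\delta$. Set
\[
K_1(s,\om):=\int_0^\infty K(s+s')e^{i\om s'}ds',\qquad \Gamma(s,z):=K_1\big(s,\Omega(\tau(z))\big)B(z).
\]
The kernel $K$ has an asymptotic expansion in terms $s^{-3/2-j}e^{\pm is}$. So integration by parts shows that $K_1$, $\partial_\om K_1$ and their $s$-derivatives are continuous and $O(\langle s\rangle^{-3/2})$, locally uniformly in $\om\in(-1,1)$. We have
\[
\partial_sK_1=-K-i\om K_1,\quad \Gamma(s,e^{i\vartheta}z)=e^{i\vartheta}\Gamma(s,z),\quad \Gamma(0,z)=z-\tfrac{1+i}2B(z).
\]
Denote by $\Gamma'$ the real differential in $z$. Integrating the derivative of $s\mapsto\Gamma(s,z(t-s))$ over $\R_+$, we find
\begin{equation}\label{ident}
\int_0^\infty\Gamma'(s,z(t-s))\tilde\Lambda(t-s)\,ds=\big(z-G(D_t)B(z)\big)(t).
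\end{equation}
This identity holds for any curve near the circle.

Apply $\partial_t+1+i\om_*$ to \eqref{ident} and use \eqref{zeq}. The result is a Volterra equation for $\tilde\Lambda$, whose right-hand side has norm at most $C\sigma$ in $L^2(0,T)$. It is of the second kind, since the leading coefficient $\Gamma'(0,z)=\frac{1-i}2(1-iF'(z))$ is invertible. Choose $\vartheta(t)$ with $|e^{i\vartheta}z-z_*|\le\delta$. For bounded $t-s$ we have
\[
e^{i(\vartheta(t)-\vartheta(s))}=e^{i\om_*(t-s)}+O(\delta).
\]
So, by Schur's test and dominated convergence, the operator acting on $e^{i\vartheta}\tilde\Lambda$ differs from a fixed convolution operator $\mathcal T$ by a term whose norm in $L^2(0,T)$ tends to zero with $\delta$, uniformly in $T$.

To compute $\mathcal T$, linearize \eqref{ident} with $z=e^{-i\om_*t}(z_*+w)$. This gives $\mathcal TS=(\partial_t+1)L_{z_*}$, where $S$ is the linearization of $e^{i\om_*t}\tilde\Lambda$. The operator $S$ is $\partial_t$ plus a nilpotent matrix. Thus, on pairs $(w,\bar w)$,
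\[
\det\mathcal T(\xi)=(1-i\xi)^4\,\xi^{-4}A_+^2A_-^2\,d(\xi).
\]
We know that $d$ has no real zero. By \eqref{zero}, a zero with $\Im\xi>0$ would be purely imaginary. For such $\xi$ one has $k(\xi+\om)+k(\xi-\om)\ge2k$, so $d(\xi)$ lies between the positive numbers $d(0)$ and $E$. Hence $\det\mathcal T\ne0$ on $\Im\xi\ge0$. By the Paley--Wiener theorem for Volterra equations with integrable kernels \cite[Ch.~2, Th.~4.1]{GLS}, $\mathcal T$ has a causal inverse which is bounded in $L^2$. For small $\delta$ we conclude that $\|\tilde\Lambda\|_{L^2(0,T)}\le C\sigma$.

Next let $V=U-z\phi_\Omega$. By \eqref{duh} and \eqref{rho},
\[
e^{i\om t}\cF V(t)=\cF V(0)+\int_0^te^{i\om s}\Big(i\tilde\nu-\Big(\frac{B(z)}{\om-\Omega}\Big)'\tilde\Lambda\Big)ds.
\]
Expand $(\om-\Omega)^{-1}$ in powers of $\Omega-\om_*$ and apply Plancherel's theorem to each term. This gives $\|V(t)\|\le C\sigma$ on $[0,T]$. Conservation of the Gram matrix then yields
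\[
\|\phi_\Omega\|^2zz^*=\|\phi_{\om_*}\|^2z_*z_*^*+O(\sigma).
\]
In particular $Q(\tau(z))=Q(\tau_*)+O(\sigma)$, so $\tau(z)=\tau_*+O(\sigma)$ by \eqref{Q}. It follows that $zz^*=z_*z_*^*+O(\sigma)$, that is, $z$ is within $C\sigma$ of the circle.

For $\sigma\ll\delta$, a continuity argument extends these bounds to all $T$. This proves the first statement. Since $g-z$ and $g-g_\circ$ are square integrable on $\R_+$, we have $|\tau_+-\tau_*|\le C\sigma$. Thus $\tau_+$ is regular and Th.~\ref{t:main} gives \eqref{SR}. The same remark shows that $z_+$ is within $C\sigma$ of the circle, and we adjust its phase.
\end{proof}

\section{Examples.}\label{s:ex}

The function $\Theta$ in \eqref{Theta} is increasing, with $\Theta(4/5)=1$ and $\Theta(1)=\sqrt2$.

\subsection{Cubic models with complete resolution.}
Let $f(\tau)=a+\tau$ with $\frac1{10}\le a\le1$. This is the concentrated Gross--Neveu model together with a linear scalar point interaction. Writing $\mu=f(\tau)$, we have
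\[
1+f^2+2\tau ff'=1-2a\mu+3\mu^2>0,
\]
so \eqref{W} holds. For $\mu>0$ we have $\kappa=1-a/\mu$, and we check that $\kappa\Theta(\om)<1$.
\begin{itemize}
\item If $\kappa\le0$, then $\mu\le1$ and $\om\ge0$. So $\kappa\om\le0$ and $1-\kappa\Theta\ge E>0$.
\item If $\kappa>0$ and $\om\le4/5$, then $\kappa<1$ and $\Theta\le1$.
\item If $\kappa>0$ and $\om>4/5$, then $\mu<1/3$. So $\kappa<7/10$ and $\kappa\Theta<\frac7{10}\sqrt2<1$.
\end{itemize}
Since $f(0)>0$, there are no exceptional points. Therefore \emph{every solution satisfies \eqref{SR}, and every nonzero solitary wave is asymptotically stable}.

\subsection{The Gross--Neveu model and pure powers.}
Let $f(\tau)=\tau$, in which case we put $p=1$, or $f(\tau)=|\tau|^p$ with $p>1$. The first choice is the concentrated Gross--Neveu model of \cite{CCNP}, up to charge conjugation and a rescaling of the amplitude. Condition \eqref{W} holds and $\kappa=p$. The function $d$ has a zero in $[0,1-|\om|]$ if and only if
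\[
T_p:=\frac{(p+1)^2}{p(3p+2)}\le\om\le\Omega_p:=\frac{p+1}{2p}.
\]
These two critical frequencies play the same role in the spectral analysis of \cite{BCCCNP}. All the solitary waves with $-1<\om<T_p$ are asymptotically stable. For the Gross--Neveu model, $T_1=4/5$.

For each $n$, equation \eqref{res} has finitely many roots $\om$. So the exceptional frequencies lie in $[T_p,\Omega_p]$ and can accumulate only at $\Omega_p$. If $p>1$, the value $\tau=0$ is regular. Hence each solution either scatters in $L^2$ or converges locally to nonzero solitary waves of one frequency. If $p=1$, the value $\tau=0$ is exceptional, and for solutions which decay locally we obtain only part (i) of Th.~\ref{t:main}.

\subsection{Nonlinear Gesztesy--\v Seba models.}
Let $A(z)=-f(|z_1|^2)(1+\sigma_3)$, as in \cite{CCNP}. Then $U_2$ is a free wave, and $(U_1,0)$ solves \eqref{half}. So Th.~\ref{t:main} holds for these models, with $z=(z_1,0)$. Since $|z_1|^2\to\tau_+$, the solitary part now converges up to a phase even when $\tau_+$ is exceptional.

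\appendix

\section{The charge near the thresholds.}\label{app}

Here we prove Prop.~\ref{p:thr}. Let $I=[t_1,t_2]$ be as in the statement. No constant below depends on $I$. The vector $z$ ranges over the compact set
\[
Z:=\{z\in\C^2:\ |z|\le\sup|g_\circ|,\ |\tau(z)-\tau_*|\le\delta\},
\]
and $\tau$, $\om$, $d$ refer to $z$. By Lemma~\ref{l:det} and the regularity of $\tau_*$, for small $\delta$ one of two cases holds throughout $Z$.
\begin{enumerate}[\rm(I)]
\item $d$ has no real zero. We put $\lambda=0$ and $\Delta(\xi)=\xi^4$.
\item $d$ has two simple zeros $\pm\lambda$, with $0<\lambda<1-|\om|$ depending smoothly on $\tau$. We put $\Delta(\xi)=\xi^4(\xi^2-\lambda^2)$. In this case $\kappa\ne0$, so $|z|$ is bounded away from zero.
\end{enumerate}
In both cases the points $\om+n\lambda$, $n\in\mathbb Z$, keep a positive distance from $\pm1$.

\subsection*{Step 1. Smoothing the symbol.}
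Choose a real $\psi_\circ\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For small $\beta>0$ define
\begin{align*}
G^\beta(\om')&:=G(\om')-\sum_\pm\psi_\circ\Big(\frac{\om'\mp1}\beta\Big)\big(G(\om')-G(\pm1)\big),\\
\psi(\om')&:=\sum_\pm\psi_\circ\Big(\frac{\om'\mp1}{2\beta}\Big).
\end{align*}
We take $\beta$ so small that $\psi$ vanishes near all the points $\om+n\lambda$. Constants denoted by $C_0$ are independent of $\beta$. We shall fix $\beta$ first, then $\delta$, then $T$. The symbol $G^\beta$ is smooth, and
\[
|G-G^\beta|\le C_0\beta^{1/2},\qquad |\partial^jG^\beta|\le C_0\beta^{-j}\quad(j\le2).
\]
The operator $G^\beta(D_t)$ is a multiple of the identity plus convolution with a bounded, rapidly decreasing kernel. Put
\[
\gamma:=\psi(D_t)b,\qquad \theta:=(G-G^\beta)(D_t)b,\qquad \nu_1:=G^\beta(D_t)\nu.
\]
These functions are bounded, $\nu_1\in L^2$, and
\begin{equation}\label{geq}
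g_\circ=G^\beta(D_t)B(g_\circ)+\nu_1+\theta.
\end{equation}

We claim that
\begin{gather}
\|\psi(D_t)(\one_Ib)\|_{L^2(\R)}\le\|\gamma\|_{L^2(I)}+C,\label{cut1}\\
\|\theta\|_{L^2(I)}\le C_0\beta^{1/2}\|\gamma\|_{L^2(I)}+C.\label{cut2}
\end{gather}
The first bound follows from the rapid decay of the kernel of $\psi(D_t)$ and the local bound on $b$ in Lemma~\ref{l:split}. For the second, split $b$ into its parts before, on and after $I$. The part on $I$ is estimated by \eqref{cut1}, since $\psi=1$ on the support of $G-G^\beta$. Applied to the other two parts, $G^\beta(D_t)$ gives a function bounded in $L^2(I)$, again by rapid decay. Finally, on $I$ we have $G(D_t)(\one_{(t_2,\infty)}b)=0$ by causality, and $G(D_t)(\one_{[0,t_1)}b)=\ell_{t_1}-\ell_0$ by \eqref{trace}. The last function is bounded in $L^2(I)$, and \eqref{cut2} follows.

By \eqref{duh}, \eqref{rho} and \eqref{cut1}, a bound
\begin{equation}\label{goal}
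\|\gamma\|_{L^2(I)}\le C
\end{equation}
implies \eqref{thr} for $\eta\le\beta$, because $\rho\le C\eta^{1/2}$ on $1\le|\om'|\le1+\eta$. For larger $\eta$, \eqref{thr} follows from conservation of mass. So it remains to prove \eqref{goal}.

\subsection*{Step 2. The linearized equation.}
Let $\cL$ be the operator \eqref{L} with $G^\beta$ in place of $G$. Its symbol differs from $L_z(\xi)$ by $O(\beta^{1/2})$, and only near the points $\pm1\pm\om$, where $\det L_z\ne0$. So, for small $\beta$ and $\delta$, the quotient $\det\cL(\xi)/\Delta(\xi)$ is smooth and nonvanishing on $Z\times[-5,5]$. Moreover
\begin{equation}\label{sym}
|\partial_\xi^j\cL(\xi)^{-1}|\le C_0\beta^{-j}\quad(j\le2)\qquad\text{when }\om+\xi\in\operatorname{supp}\psi.
\end{equation}
Choose a real even $\chi_1\in C_c^\infty(-5,5)$ equal to $1$ on $[-4,4]$. Let $\mathcal Vy$ be the solution of the ordinary differential equation $\Delta(D_t)u=y$ with zero Cauchy data at $t=0$. Define
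\[
\cR:=(\chi_1\Delta\,\cL^{-1})(D_t)\,\mathcal V.
\]
The symbol in parentheses is smooth and compactly supported. So $\cR$ acts on polynomially bounded functions, and $\cL\cR=\chi_1(D_t)$. It preserves pairs of the form $(w,\bar w)$, and we write it as an operator on $w$.

Let $u$ be polynomially bounded, with compact spectrum in $(-5,5)$ and $\cL u=0$. Then $\Delta(D_t)u=0$. By the Smith normal form, the solutions belonging to a zero of $\det\cL$ form a space whose dimension is the order of that zero. At $\xi=0$ this order is four. The corresponding solutions are therefore the tangent vectors to the family of solitary waves,
\[
T_y(t):=\frac d{ds}\Big|_{s=0}(z+sy)\,e^{-i(\Omega(\tau(z+sy))-\om)t},\qquad y\in\C^2.
\]
Each $T_y$ is an affine function of $t$, with $T_y(0)=y$. In case (II) one also has the internal mode. Thus
\begin{equation}\label{ker}
u=T_y+\big(x_1\zeta e^{-i\lambda t}+y_1\bar\zeta e^{i\lambda t}\big)z,\qquad\zeta\in\C,
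\end{equation}
where $x_1=(\mu(\om+\lambda)-\mu)^{-1}$ and $y_1=(\mu(\om-\lambda)-\mu)^{-1}$. In case (I) we put $\zeta=0$.

\subsection*{Step 3. Expansion at a fixed time.}
Let $\cM$ denote convolution with $\langle t\rangle^{-2}$. Fix $t_0\in I$ and set
\begin{gather*}
z=g_\circ(t_0),\qquad w(t)=e^{i\om t}g_\circ(t_0+t)-z,\\
\eps=(\cM|\Lambda|)(t_0),\qquad \eps'=\big(\cM(|\nu_1|+|\theta|)\big)(t_0).
\end{gather*}
Both $\eps$ and $\eps'$ are bounded. We write $u=O(a)$ if $|u(t)|\le Ca\langle t\rangle^C$ on $\R$, with $C$ independent of $t_0$. This relation is preserved by the smooth multipliers introduced above, by $\cR$ and by $\partial_t\cR$.

By \eqref{Lambda}, the derivative of $\tau(g_\circ)$ is bounded by $C|\Lambda|$. Hence
\[
|\dot w(t)|\le|\Lambda(t_0+t)|+C\Big|\int_0^t|\Lambda(t_0+s)|\,ds\Big|.
\]
Since $w(0)=0$, this gives $w=O(\eps)$. Note also that $|\dot w(0)|=|\Lambda(t_0)|$ and $\spec w\subset[-4,4]$.

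Let $\cN(w)=B(z+w)-B(z)-B'(z)w$. For each $N$, it differs from its Taylor polynomial of degree $N$ by at most $C|w|^{N+1}$. For small $w$ this holds by smoothness, and otherwise because $w$ is bounded. Equation \eqref{geq} becomes
\[
\cL w=G^\beta(\om+D_t)\cN(w)+h,\qquad h(t):=e^{i\om t}(\nu_1+\theta)(t_0+t).
\]
Therefore
\begin{equation}\label{fix}
w=w_1+w_*+\cR\, G^\beta(\om+D_t)\cN(w),\qquad w_*:=\cR h,
\end{equation}
where $w_1$ has the form \eqref{ker}. By the definition of $\cR$, both $w_*$ and $\dot w_*$ are $O(\eps')$. The equation for $w$ shows that $h=O(\eps)$. So $w_*$ and $w_1$ are $O(\eps)$ as well. Evaluating \eqref{fix} and its derivative at $t=0$, we obtain first $|y|\le C(|\zeta|+\eps^2+\eps')$, and then
\begin{equation}\label{Lz}
|\Lambda(t_0)|\le C(|\zeta|+\eps^2+\eps').
\end{equation}

Fix an integer $N\ge1$. For $2\le l\le N$, define $w_l$ by applying $\cR\,G^\beta(\om+D_t)$ to the terms of weight $l$ in the Taylor expansion of $\cN(w_1+\dots+w_{l-1})$, where $w_j$ has weight $j$. Then $w_l=O(\eps^l)$, and $w_l$ is a sum of polynomials in $t$ multiplied by $e^{-in\lambda t}$, with $|n|\le l$. Induction in \eqref{fix} gives
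\[
w=w_*+w_1+\dots+w_l+O(\eps^{l+1}+\eps\eps'),\qquad 1\le l\le N.
\]
Consequently
\begin{equation}\label{exp}
B(z+w)=B(z)+B_1+\dots+B_N+B'(z)w_*+O(\eps^{N+1}+\eps\eps'),
\end{equation}
where the term $B_l$ of weight $l$ contains only the frequencies $n\lambda$ with $|n|\le l$.

Apply $\psi(\om+D_t)$ to \eqref{exp} and set $t=0$. The terms $B(z),B_1,\dots,B_N$ are annihilated. Since $\psi(\om+\xi)$ vanishes near the zeros of $\Delta$, the term containing $w_*$ is a Fourier multiplier applied to $(h,\bar h)$. Its symbol consists of the first two rows of $\psi(\om+\xi)B'(z)\cL(\xi)^{-1}$. By \eqref{sym}, its kernel is bounded by $C_0\beta\langle\beta t\rangle^{-2}$. Let $\cM_\beta$ denote convolution with $\beta\langle\beta t\rangle^{-2}$. Since $\gamma=\psi(D_t)(B(g_\circ)+\nu)$, we have proved that, on $I$,
\begin{equation}\label{est1}
|\gamma|\le C_0\cM_\beta|\theta|+C\big(\eps^{N+1}+\eps\,\cM|\theta|+m\big).
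\end{equation}
Here $\eps=\cM|\Lambda|$ is regarded as a function of $t_0$, and $m$ stands for a function in $L^2(\R)$ which does not depend on $I$.

\subsection*{Step 4. The Fermi golden rule.}
We show that there is $N\ge1$ such that, on $I$,
\begin{equation}\label{est2}
|\Lambda|^N\le C\big(\eps^{N+1}+\cM|\theta|+m\big).
\end{equation}
In case (I) this is \eqref{Lz}, with $N=1$.

In case (II), let $n_\pm\ge1$ be the largest integers such that $\om\pm n_\pm\lambda\in(-1,1)$. Put $n_0=n_++n_-$, so that $n_0\lambda<2$. Consider the terms with the extreme frequency $l\lambda$ in $w_l$ and $\bar w_l$, for $l\le n_0$. They are produced only by the extreme terms of lower weight, and for $l\ge2$ the symbol $\cL(l\lambda)$ is invertible. By induction, these terms have the form
\[
x_l\,(\zeta e^{-i\lambda t})^l z\qquad\text{and}\qquad y_l\,(\zeta e^{-i\lambda t})^l\bar z,
\]
with scalars $x_l$, $y_l$ which depend continuously on $\tau$ alone. To describe them, introduce the formal series
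\begin{gather*}
X=1+\sum_{l\ge1}x_ls^l,\qquad Y=1+\sum_{l\ge1}y_ls^l,\\
X^\sharp=\big(1+f(\tau XY)\big)X,\qquad Y^\sharp=\big(1+f(\tau XY)\big)Y,
\end{gather*}
where $f$ is replaced by its Taylor series at $\tau$. We work modulo $s^{n_0+1}$. The coefficients $X_l^\sharp$ and $Y_l^\sharp$ give the extreme terms of $B_l$ and $\bar B_l$ in the same way. The equation for $w$ says that
\begin{equation}\label{rec}
x_l=G(\om+l\lambda)X_l^\sharp,\qquad y_l=\overline{G(\om-l\lambda)}\,Y_l^\sharp,\qquad l\le n_0.
\end{equation}

We claim that, at $\tau=\tau_*$, there is $N\le n_0$ such that
\begin{equation}\label{FGR}
\text{either}\quad N>n_+\ \text{ and }\ X_N^\sharp\ne0,\qquad\text{or}\quad N>n_-\ \text{ and }\ Y_N^\sharp\ne0.
\end{equation}
Suppose not. By \eqref{rec}, modulo $s^{n_0+1}$ the series $X$ and $X^\sharp$ are polynomials of one and the same degree $j_+\le n_+$, because $G\ne0$ on $(-1,1)$. Likewise $Y$ and $Y^\sharp$ are polynomials of one degree $j_-\le n_-$. Both degrees are positive, since $x_1y_1\ne0$. The definitions give
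\[
X^\sharp Y=XY^\sharp.
\]
Comparing the coefficients of $s^{j_++j_-}$, and using \eqref{rec}, we find
\[
G(\om+j_+\lambda)=G(\om-j_-\lambda).
\]
This is impossible, because $G$ is strictly increasing on $(-1,1)$. The claim is proved.

By continuity, the coefficient in \eqref{FGR} is bounded away from zero on $Z$ if $\delta$ is small. Suppose that it is $X_N^\sharp$; the other case is identical, with $\om-N\lambda<-1$ in place of $\om+N\lambda>1$. Choose $\Pi\in C_c^\infty(1,\infty)$ which, for all $z\in Z$, equals $1$ near $\om+N\lambda$ and vanishes near the other points $\om+n\lambda$. Applying $\Pi(\om+D_t)$ to \eqref{exp} at $t=0$ gives
\[
\big|\big(\Pi(D_t)B(g_\circ)\big)(t_0)-X_N^\sharp\zeta^Nz\big|\le C(\eps^{N+1}+\eps').
\]
By Lemma~\ref{l:split}, $\Pi(D_t)B(g_\circ)=\Pi(D_t)(b_\circ-\nu)$ belongs to $L^2(\R)$. Hence $|\zeta|^N\le C(\eps^{N+1}+\eps'+m)$. Together with \eqref{Lz}, this proves \eqref{est2}.

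\subsection*{Step 5. Conclusion.}
Put $\eps_T=\sup_{t\ge T}(\cM|\Lambda|)(t)$. By \eqref{Lambda}, $\eps_T\to0$ as $T\to+\infty$. By Jensen's inequality, $\eps^{N+1}\le C\eps_T\cM(|\Lambda|^N)$ on $I$. Also, for every bounded function $u$,
\[
\|\cM_\beta u\|_{L^2(I)}\le\pi\|u\|_{L^2(I)}+C\|u\|_{L^\infty},
\]
and the same holds for $\cM$. Indeed, the contribution of the complement of $I$ decays like the inverse of the distance from the endpoints.

Let $a_1$, $a_2$, $a_3$ be the norms in $L^2(I)$ of $|\Lambda|^N$, $\gamma$ and $\theta$. They are finite, since $I$ is compact. Estimates \eqref{est2}, \eqref{est1} and \eqref{cut2} give
\begin{gather*}
a_1\le C(\eps_Ta_1+a_3+1),\qquad a_2\le C_0a_3+C(\eps_Ta_1+\eps_Ta_3+1),\\
a_3\le C_0\beta^{1/2}a_2+C.
\end{gather*}
Choose $\beta$ so that $C_0^2\beta^{1/2}\le\frac12$. Then choose $\delta$ as required in the previous steps, and finally $T$ so large that the terms containing $\eps_T$ can be absorbed. We obtain $a_1+a_2+a_3\le C$. This gives \eqref{goal} and completes the proof of Prop.~\ref{p:thr}. \qed

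\end{document}
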